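\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\BL}{\mathcal{B}_L}
\newcommand{\BR}{\mathcal{B}_R}
\newcommand{\vp}{\varphi}
\newcommand{\ub}{\mathbf{u}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{center}
\textbf{A short proof of Klouda's theorem on bispecial factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Klouda showed that the bispecial factors of a circular non-pushy D0L-system
are generated from a finite set by iterating one explicit map. We give a short
self-contained proof. It traces two occurrences of a factor from $\vp^m(a)$
back to $\vp^{m-1}(a)$ and proceeds by induction on $m$. The morphism is not
replaced by a power, and its fixed point need not be recurrent.
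\end{abstract}

\noindent
{\small\emph{keywords:} bispecial factors, circular D0L-systems, non-pushy
D0L-systems, forky sets}

\section{Introduction}

The factor complexity and the critical exponent of an infinite word are
usually computed from its bispecial factors. For fixed points of circular
non-pushy morphisms, Klouda \cite{Klouda} proved that these factors lie on
finitely many orbits of a map described by two finite graphs. The purpose of
this paper is to simplify the proof of that theorem.

The method goes back to Cassaigne \cite{Cassaigne1994,Cassaigne1997}, and Frid
and Avgustinovich \cite{FA} treated biprefix circular morphisms. The general
theorem remains in use \cite{DMP,DM}, but we know of no proof other than the
original one. That proof introduces a refined kind of synchronizing point and
splits a bispecial factor at the first and the last such point. The middle
piece is decoded by injectivity. One must then identify the outer pieces with
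labels of the graphs and show that repeated decoding stops; the details of
these two steps are left to the reader.

We work with two fixed occurrences of the factor in $\vp^m(a)$. One ordinary
synchronizing point, chosen arbitrarily, carries them to $\vp^{m-1}(a)$. The
labels are correct because a longest common suffix is unique, and the process
stops because $m$ decreases. This descent needs no refined synchronizing
points, no injectivity and no growth estimate. The objects we follow are the
maximal pairs of string algorithms \cite{Gusfield}, and Krieger \cite{Krieger}
follows occurrences of powers through a morphism in a similar spirit.

For the existence of the graphs we keep Klouda's idea, which he relates to
\cite{Krieger}: the labels are short, so all sufficiently long words can serve
to form the vertices. We measure words by a weight, built like the adapted
norms used in dynamics. This removes the appeal to Krieger's result and the
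passage to a power of $\vp$. No result from the literature is used in our
proofs.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:explain} shows
the argument on an example and states the theorem, which is proved in
Section~\ref{sec:proof}. Section~\ref{sec:assumptions} discusses the
hypotheses.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\A,\vp,a)$ is a D0L-system in which $\A$ is a finite alphabet,
$\vp:\A^*\to\A^*$ is a non-erasing morphism, and $a$ is a letter with
$\vp(a)\in a\A^+$. Its fixed point $\ub=\vp^\omega(a)$ is the infinite word
having all $\vp^m(a)$ as prefixes. The set of factors of $\ub$, including the
empty word $\epsilon$, is denoted by $\Lan$. Note that
$\vp(\Lan)\subseteq\Lan$. A factor $v$ is \emph{bispecial} (BS) if
$bv\in\Lan$ for at least two letters $b$ and $vc\in\Lan$ for at least two
letters $c$.

\begin{lem}\label{lem:rec}
Either $a$ occurs in $\ub$ only once, or $\ub$ is \emph{recurrent}, that is,
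every factor occurs infinitely often.
\end{lem}

\begin{proof}
If $pa$ is a prefix of $\ub$ with $p\neq\epsilon$, then $\vp(p)a$ is a longer
one. So if $a$ occurs twice, it occurs infinitely often, and so does each
$\vp^m(a)$.
\end{proof}

If $a$ occurs only once, we call the factors beginning with $a$
\emph{anchored}. If $\ub$ is recurrent, no factor is anchored. An anchored
factor is never a proper suffix of a factor.

Capital letters such as $X=(x_1,x_2)$ denote ordered pairs of words.
Concatenation, the map $\vp$, and the relations of prefix and suffix are taken
coordinatewise, and a word $w$ also stands for the pair $(w,w)$. Thus $w=XvY$
means $w=x_1vy_1=x_2vy_2$. A \emph{left fork} is a pair of nonempty factors
with different last letters, and a \emph{right fork} is such a pair with
different first letters. We use two facts and their mirror images.
\begin{itemize}
\item[(F1)] If neither word of $Z\in\Lan\times\Lan$ is a suffix of the other,
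then $Z=Xs$ for a left fork $X$ and a word $s$.
\item[(F2)] If $X,X'$ are left forks, $s,s'$ are words, and $X's'$ is a suffix
of $Xs$, then $s'=s$ and $X'$ is a suffix of $X$.
\end{itemize}
In (F1), take for $s$ the longest common suffix of the two words of $Z$. In
(F2), both $s$ and $s'$ are the longest common suffix of the two words
of~$Xs$.

\section{Explaining the main result}\label{sec:explain}

Take the morphism $0\mapsto0012$, $1\mapsto2$, $2\mapsto012$, a running example
of \cite{Klouda}. The BS factor $20120012$ has two occurrences in $\vp^3(0)$
whose neighbours differ on both sides:
\begin{align*}
\vp^3(0)&=00120012\,[2012\cdot0012]\,0012201201200122012\\
        &=00120012201200120012201\,[2012\cdot0012]\,2012 .
\end{align*}
Every $2$ ends the image of a letter, so the two dots come from two positions
in $\vp^2(0)$. From those positions we read in both directions for as long as
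the letters agree, and find the BS factor $20$:
\[
\vp^2(0)=001\,[2\cdot0]\,0122012=00120012\,[2\cdot0]\,12 .
\]
One more step gives $\vp(0)=0\,[\;]\,012=001\,[\;]\,2$, with the empty word in
brackets.

In the opposite direction, each step applies $\vp$ to the bracketed word and
adds a short word at each end. The added words depend only on short left and
right contexts of the two occurrences. \emph{Forky sets} are finite lists of
such contexts. A \emph{BS triplet} is a BS factor, called its \emph{centre},
together with its contexts, and the map $f$ performs one step on triplets.
Precise definitions follow in the next section. The result to be proved is
this.

\begin{thm}[Klouda {\cite[Theorems 22 and 36]{Klouda}}]\label{thm:main}
A circular non-pushy system $(\A,\vp,a)$ has an L-forky set and an R-forky
set. For every choice of these sets there is a finite set $\mathcal I$ of BS
triplets such that each BS factor of $\ub$ is the centre of $f^n(\mathcal T)$
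for some $\mathcal T\in\mathcal I$ and $n\geq0$.
\end{thm}

\section{Forky sets and initial factors}\label{sec:proof}

\subsection{Circular and non-pushy D0L-systems}

\begin{dfn}\label{dfn:sync}
A factorization $v=v'v''$ of a factor $v$ is a \emph{synchronizing point} if,
whenever $\vp(z)=xvy$ with $z\in\Lan$, we can write $z=z'z''$ with
$\vp(z')=xv'$ and $\vp(z'')=v''y$. The system is \emph{circular}, with
\emph{delay} $D$, if $\vp$ is injective on $\Lan$ and every factor of length
at least $D$ has a synchronizing point.
\end{dfn}

This is Cassaigne's notion of a cut common to all decompositions of $v$,
described in \cite[Section 4.1]{Klouda} and written in the present form in
\cite{GKS,DM}.\footnote{The formula in \cite[Definition 3]{Klouda} shortens
the conclusion to $xv',v''y\in\vp(\Lan)$, which is the same condition if $\vp$
is injective on $\A^*$. In general we understand it as a common cut, as the
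text and the proofs of \cite{Klouda} do.}

\begin{dfn}
A letter $b$ is \emph{bounded}, or of rank zero, if the lengths $|\vp^n(b)|$
are bounded. The system is \emph{non-pushy} if only finitely many factors
consist of bounded letters.
\end{dfn}

\subsection{Forky sets}

Let $f_L(X)$ be the longest common suffix, and $f_R(X)$ the longest common
prefix, of the two words of $\vp(X)$. Two pairs are \emph{L-aligned} if, in
each coordinate, one of their words is a suffix of the other. In particular,
any two suffixes of one pair are L-aligned.

\begin{dfn}\label{dfn:forky}
A finite set $\BL$ of pairs, closed under exchanging the coordinates, is
\emph{L-forky} if
\begin{itemize}
\item[(i)] its elements are left forks;
\item[(ii)] distinct elements are not L-aligned;
\item[(iii)] every left fork is L-aligned with some element;
\item[(iv)] for each $P\in\BL$ there is $g_L(P)\in\BL$ such that
$g_L(P)f_L(P)$ is a suffix of $\vp(P)$.
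\end{itemize}
The mirror conditions define an \emph{R-forky} set $\BR$ and its map $g_R$.
\end{dfn}

By (ii), a pair has at most one suffix in $\BL$, so $g_L(P)$ is unique. The
edges $P\to g_L(P)$, labelled $f_L(P)$, form Klouda's graph of left
prolongations. The only difference from \cite[Definition 20]{Klouda} is that
we list each unordered pair in both orders.

\begin{thm}\label{thm:exist}
A circular non-pushy system has L-forky and R-forky sets.
\end{thm}

\begin{proof}
First, $|f_L(X)|\leq D$ for every left fork $X$. Otherwise both words of
$\vp(X)$ end with $vb$, where $|v|=D$ and $b$ is a letter. A synchronizing
point $v=v'v''$ gives suffixes of $x_1$ and $x_2$ with the same image $v''b$.
They are nonempty and, by injectivity, equal. This is impossible in a left
fork.

Choose $k$ with $|\vp^k(b)|\geq2$ for every unbounded letter $b$, and put
\[
\|w\|=|w|+|\vp(w)|+\dots+|\vp^{k-1}(w)|,\qquad E=\max_{|s|\leq D}\|s\| .
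\]
Then $\|\vp(w)\|-\|w\|=|\vp^k(w)|-|w|$ is at least the number of unbounded
letters in $w$. As the system is non-pushy, this number is less than $E$ for
only finitely many factors. So there is an integer $M\geq1$ such that
\begin{equation}\label{eq:grow}
\|\vp(w)\|\geq M+E\qquad\text{for all $w\in\Lan$ with $\|w\|\geq M$.}
\end{equation}

Call a factor $w$ \emph{heavy} if $\|w\|\geq M$ or $w$ is anchored. Let $\BL$
consist of the left forks whose two words are heavy and have no heavy proper
suffix. These words have length at most $M$, and none is a proper suffix of
another. Hence $\BL$ is finite and satisfies (i) and (ii). Every left fork of
heavy words has a suffix in $\BL$, formed by their shortest heavy suffixes. By
Lemma~\ref{lem:rec}, every left fork is a suffix of a left fork of heavy
words, and (iii) follows.

For (iv), let $P=(p_1,p_2)\in\BL$ and write $\vp(P)=Xf_L(P)$. It suffices to
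show that $x_1$ and $x_2$ are heavy, for then $X$ is a left fork and has a
suffix in $\BL$. If $\|p_1\|\geq M$, then $\|x_1\|\geq\|\vp(p_1)\|-E\geq M$ by
\eqref{eq:grow}. If $p_1$ is anchored, so is $\vp(p_1)$. This word differs
from $\vp(p_2)$ by injectivity, so it is not a suffix of $\vp(p_2)$. Thus its
prefix $x_1$ is nonempty, hence anchored. The same applies to $x_2$.

Every factor can be prolonged indefinitely to the right, so the mirror
argument, with anchored words left out, gives $\BR$.
\end{proof}

From now on $\BL$ and $\BR$ are arbitrary forky sets.

\begin{dfn}
A \emph{BS triplet} with \emph{centre} $v$ is a triplet $(P,v,Q)$ with
$P\in\BL$ and $Q\in\BR$ such that both words of $PvQ$ are in $\Lan$. Its image
is
\[
f(P,v,Q)=\bigl(g_L(P),\ f_L(P)\,\vp(v)\,f_R(Q),\ g_R(Q)\bigr).
\]
\end{dfn}

By (iv), the two words of the image occur in those of $\vp(PvQ)$, so the image
is again a BS triplet. Forgetting the order within $P$ and within $Q$ gives
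exactly the triplets and the map $f_{\mathcal B}$ of \cite{Klouda}.

\subsection{Initial BS factors}

Call a BS triplet \emph{initial} if its centre has no synchronizing point.

\begin{thm}\label{thm:descent}
Every BS triplet equals $f^n(\mathcal T)$ for some initial triplet
$\mathcal T$ and some $n\geq0$.
\end{thm}

\begin{proof}
Fix a factor $\ell ar$ in which $r$ is longer than all words in the forky
sets. If $\ub$ is recurrent, take $\ell$ that long too; otherwise take
$\ell=\epsilon$. A \emph{repeat of level $m$} is a factorization
\[
\vp^m(a)=XvY
\]
with a left fork $X$ and a right fork $Y$. By (iii), the left fork
$\vp^m(\ell)X$ is L-aligned with some $P\in\BL$. Its words are either anchored
or longer than those of $P$, so $P$ is its unique suffix in $\BL$. Likewise
$Y\vp^m(r)$ has a unique prefix $Q\in\BR$. We call the BS triplet $(P,v,Q)$
the \emph{type} of the repeat.

Every BS triplet $(P,v,Q)$ is the type of a repeat, since both words of $PvQ$
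occur in some $\vp^m(a)$. We prove the theorem by induction on the level $m$.
There are no repeats of level $0$.

Let $\vp^m(a)=XvY$ be a repeat of type $(P,v,Q)$. If this type is initial, we
are done. Otherwise take any synchronizing point $v=v'v''$.
Definition~\ref{dfn:sync}, applied in each coordinate, gives
\[
\vp^{m-1}(a)=ZW,\qquad \vp(Z)=Xv',\qquad \vp(W)=v''Y .
\]
Neither word of $Z$ is a suffix of the other, since this is true of their
images. So $Z=X_0s$ by (F1), and symmetrically $W=tY_0$. We obtain a repeat
$\vp^{m-1}(a)=X_0(st)Y_0$. Let $(P_0,st,Q_0)$ be its type.

The pair $P_0s$ is a suffix of $\vp^{m-1}(\ell)Z$. Applying $\vp$ and (iv), we
see that
\[
g_L(P_0)\,f_L(P_0)\vp(s)\quad\text{is a suffix of}\quad\vp^m(\ell)X\,v' .
\]
By (F2), $f_L(P_0)\vp(s)=v'$ and $g_L(P_0)$ is a suffix of $\vp^m(\ell)X$, so
$g_L(P_0)=P$. Symmetrically, $\vp(t)f_R(Q_0)=v''$ and $g_R(Q_0)=Q$. Therefore
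$(P,v,Q)=f(P_0,st,Q_0)$, and the induction hypothesis applies to
$(P_0,st,Q_0)$.
\end{proof}

It remains to check that triplets account for all BS factors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Forky sets exist by Theorem~\ref{thm:exist}. For any choice of them, the set
$\mathcal I$ of initial triplets is finite, as their centres are shorter than
$D$. By Theorem~\ref{thm:descent}, we need only show that each BS factor $v$
is the centre of a BS triplet.

Consider the pairs of letters $(b,c)$ with $bvc\in\Lan$. Since $v$ is BS, $b$
takes at least two values. So does $c$, unless some factor $vc$ has no left
extension. By Lemma~\ref{lem:rec}, such a factor is anchored, which forces
$v=\epsilon$. Even then $c$ takes two values unless $\ub=addd\cdots$ for a
letter $d$. In that case $\vp(d)=d^j$, and the system is pushy if $j=1$, while
no power of $d$ has a synchronizing point if $j\geq2$.

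A set of pairs in which neither coordinate is constant contains two pairs
that differ in both coordinates. The two corresponding words $bvc$ occur in
some $\vp^m(a)$. They give a repeat, whose type has centre $v$.
\end{proof}

\section{Assumptions}\label{sec:assumptions}

Theorem~\ref{thm:descent} holds for every system that has forky sets.
Moreover, its proof applies the synchronizing point only to occurrences of the
two words of $PvQ$ in $\vp^m(\ell ar)$. A cut of $v$ common to all
decompositions of these two words would therefore do. Such cuts are the
BS-synchronizing points of \cite{Klouda}, so the same proof covers the
possibly smaller set of initial triplets used there.

Anchored words are needed only because recurrence is not assumed. The forky
set proposed in the proof of \cite[Theorem 22]{Klouda} consists of all left
forks whose words have one fixed length. If $a$ occurs only once and that
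length exceeds $1$, this set violates (iii) for the fork $(a,b)$, where $b$ is
any other letter of $\ub$. Counting anchored words as heavy repairs this.

Circularity cannot simply be omitted from Theorem~\ref{thm:main}. The
non-pushy system $0\mapsto001$, $1\mapsto11$ with $a=0$, discussed in
\cite[Section 6]{Klouda}, has the forky sets $\BL=\BR=\{(0,1),(1,0)\}$, and
$f$ acts on centres by $v\mapsto1\vp(v)$. All words $01^{2^j-1}0$ are factors,
so every $1^{2n}$ is BS. None of these words has the form $1\vp(v)$, so no
finite set of triplets generates them all.

\section{Conclusion}

Once a BS triplet is represented by two occurrences in $\vp^m(a)$, its
preimage under $f$ can be read off in $\vp^{m-1}(a)$. Klouda's description of
bispecial factors follows by induction on $m$. Injectivity and growth
estimates are needed only to construct the forky sets.

\end{document}
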